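# Sharp second-order asymptotics for the dimension of random bipartite posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the random bipartite poset with $n+n$ elements in which each cross pair is incomparable with probability $q$. We determine the order of $n-\dim P$ whenever $qn\to\infty$ and $q$ is bounded away from $1$. We also determine the leading constant, except at an explicit sequence of thresholds where it jumps. This closes the polynomial gap left by Biró, Hamburger, Kierstead, Pór, Trotter and Wang, and refutes two of their predictions. It follows that the maximum over $q$ of the expected dimension is $n-(1+o(1))(2n^2\log n/\log^2 2)^{1/3}$.

## 1. Introduction

Let $A,B$ be disjoint $n$-sets. Independently for each $(a,b)\in A\times B$, put $a<b$ with probability $1-q$. Call the resulting poset $P$, and set
$$D=n-\dim P,\qquad \psi=\psi(q)=-\sum_{i\ge1}\log(1-q^i).$$
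Logarithms are natural.

### Previous results

Erdős, Kierstead and Trotter [3] introduced the model and showed that $D=\Theta(n/\log n)$ for constant $q$. The best bounds for $n^{-1}\log^2n\le q\le1/2$ are due to Biró, Hamburger, Kierstead, Pór, Trotter and Wang [1]. They state that a.a.s.
$$D>\begin{cases}(2-o(1))\log(qn)/q,& q\le n^{-1/2}\log n,\\ qn/(2\log(qn)),& n^{-1/2}\log n<q\le n^{-1/3},\\ n\psi/\log(n^2q\psi),& q>n^{-1/3},\end{cases}$$
$$D<\begin{cases}(2+o(1))\log(qn)/q,& q\le n^{-4/5},\\ 32\sqrt{n\log n/q},& n^{-4/5}\le q\le(32\log n/n)^{1/3},\\ 8qn,& (32\log n/n)^{1/3}\le q\le \frac18n^{-1/4}\log^3n,\\ 24qn/\log(q^4n/\log^8n),& q\ge \frac18n^{-1/4}\log^3n.\end{cases}$$
These match asymptotically only for $q\le n^{-4/5}$. The authors of [1] pose the range $n^{-4/5}<q\le n^{-1/3}$ as an open problem, and suspect that their lower bounds on $D$ are near the truth there. They also predict that their third lower bound is asymptotically exact.

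Gao and Kumar [6] later proved that $D=o(n)$ for $1/n\ll q\le n^{-6/7}$, and treated $q=O(1/n)$. Related extremal problems were recently solved for bounded comparability degree [7] and for an excluded standard example [8]. I know of no improvement of the displayed bounds.

### New results

Put
$$\lambda=q^3n^2,\quad d=qne^{-\lambda},\quad w=\frac{q^3n}{\log n},\quad q_k=n^{-\frac{k+3}{3k+3}},\quad \gamma(t)=-\log(1-e^{-t}).$$
Thus $q_1=n^{-2/3}$, $q_2=n^{-5/9}$, $q_3=n^{-1/2}$, and the exponents increase to $-1/3$.

**Theorem 1.** Suppose that $qn\to\infty$ and that $q$ is bounded away from $1$. The following hold a.a.s.

**(a)** If $\lambda\le\frac15\log n$, then $D\sim\min\{2n\log d/d,\ \sqrt{n/q}\}$.

**(b)** If $\lambda\ge\frac15\log n$ and $q_k\ll q\ll q_{k+1}$ for a fixed $k\ge1$, then $D\sim\sqrt{kn/q}$. If $q=\Theta(q_k)$ for a fixed $k\ge2$, then $k-1-o(1)\le qD^2/n\le k+o(1)$.

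**(c)** If $q=n^{-1/3+o(1)}$ and $w\to0$, then $D\sim\sqrt{\dfrac{2n\log n}{q\log(1/w)}}$.

**(d)** If $w\to w_0\in(0,\infty)$, then $D\sim2qn/t$, where $t$ is the unique positive solution of $t^2=4w_0\gamma(t)$.

**(e)** If $w\to\infty$, then $D\sim2n\psi(q)/\log w$.

Every admissible sequence $q(n)$ has a subsequence in one of these cases, so the order of $D$ is determined throughout.

At $q=n^{-1/2}$ we obtain $D=\Theta(n^{3/4})$, where [1] suggested $n^{1/2+o(1)}$. This rules out the route proposed in [1] to a nearly quadratic lower bound in the stability problem for Hiraguchi's inequality. For constant $q$, the true value of $D$ is four times the value predicted in [1]. For example, at $q=1/2$ the coefficient of $n/\log n$ was known to lie between $0.621$ and $12$, and it equals $2\psi(1/2)=2.484\ldots$

**Corollary 2.**
$$\max_{0\le q\le1}\mathbb E\dim P=n-(1+o(1))\left(\frac{2n^2\log n}{\log^22}\right)^{1/3},$$
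and every maximizer satisfies $q\sim\big(\log2\cdot\log n/(4n)\big)^{1/3}$.

## 2. Preliminaries

Throughout, $\varepsilon>0$ is small and fixed. We ignore the rounding of quantities that tend to infinity, and we pass to subsequences when convenient.

We use the Harris, van den Berg–Kesten (BK) [10] and Azuma–Hoeffding inequalities, together with the following four. See [9] for the first three.

* **Chernoff.** If $\xi$ is a sum of independent $[0,1]$-valued variables with mean $\mu$, then $\Pr(|\xi-\mu|\ge\eta\mu)\le2e^{-\eta^2\mu/3}$ for $0<\eta\le1$, and $\Pr(\xi\ge u)\le e^{-u}$ for $u\ge7\mu$.
* **Janson.** Let each event $E_i$ be the presence of a given set of edges, and let $\Lambda=\sum_i\Pr(E_i)$. Suppose that $\sum_j\Pr(E_j\mid E_i)\le W$ for every $i$, summing over all $j$ (including $i$) whose set meets that of $i$. Then no $E_i$ occurs with probability at most $e^{-\Lambda/(2W)}$.
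* **Talagrand.** Let $\Phi$ be a function of independent variables, each of which affects it by at most $1$. If $\Phi\ge s$ can always be certified by $s$ variables, then $\Pr(\Phi\le s-u)\Pr(\Phi\ge s)\le e^{-u^2/(4s)}$ for $u\ge0$.
* **Finner [4].** If events $E_i$ are determined by independent variables, each involved in at most $h$ of the events, then $\Pr(\bigcap E_i)\le\prod\Pr(E_i)^{1/h}$.

Let $G$ be the bipartite graph of incomparable pairs in $A\times B$. Its edges appear independently with probability $q$.

**Lemma 3.** A.a.s. the following hold for sets $S,U$ on opposite sides of $G$.

1. If $q|S||U|\ge24n$, then $e(S,U)\ge q|S||U|/2$. Hence at most $24n/(q|U|)$ vertices opposite $U$ have fewer than $q|U|/2$ neighbours in $U$.
2. Fix $0<c<0.1$ and let $q\ge n^{-0.7}$. If $|U|\le n^{1-2c}$, then at most $1/q$ vertices have more than $qn^{1-c}$ neighbours in $U$.

*Proof.* Apply Chernoff's inequality to $e(S,U)$, with $|S|=\lceil1/q\rceil$ in part 2. The union bounds are $2\cdot4^ne^{-2n}$ and $\exp\big(O((n^{1-2c}+1/q)\log n)-n^{1-c}\big)$. ∎

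### Reduction to a covering problem

A *chain graph* is a bipartite graph whose neighbourhoods on one side, and hence on both sides, are nested. Let $\operatorname{ch}(G)$ be the least number of chain subgraphs covering $E(G)$.

The cross pairs reversed by a linear extension of $P$ form a chain subgraph of $G$, and every chain subgraph arises in this way. Two more extensions, both with $A$ below $B$, deal with all other pairs. Thus
$$\operatorname{ch}(G)\le\dim P\le\operatorname{ch}(G)+2.$$

Let $X\subseteq A$, $Y\subseteq B$, and let $H$ be a bipartite graph on $X\cup Y$. A *piece* consists of a chain subgraph $F\subseteq H$ without isolated vertices and two *helpers* $a\in A\setminus X$, $b\in B\setminus Y$ such that, in $G$,

* $a$ is adjacent to $b$ and to all of $V(F)\cap Y$, and
* $b$ is adjacent to all of $V(F)\cap X$.

In a family of pieces, all helpers must be distinct. The pair $(X,Y)$ is *coverable* if some family covers all edges of $G[X,Y]$. This property passes to subpairs. An *$m$-pair* has $|X|=|Y|=m$. A family *almost covers* a graph on an $m$-pair if some $o(m)$ vertices meet all the uncovered edges.

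The first part of the next lemma is a form of the matching lemma of [1–3].

**Lemma 4.**

1. If no $m$-pair is coverable, then $D<m$.
2. Let $m=o(n)$ and $qm\to\infty$. A.a.s., if at most $(1-\varepsilon)n$ pieces almost cover $G[X,Y]$ for some $m$-pair, then $D\ge(1-o(1))m$.

*Proof.* (1) Go through the chain graphs $C_1,C_2,\dots$ of a minimum cover. Delete from $C_j$ all previously chosen vertices. If an edge remains, choose vertices $a_j,b_j$ of maximum degree on the two sides. Each is adjacent to all non-isolated vertices on the opposite side. The vertices never chosen form a balanced pair $(X,Y)$ of size at least $n-\operatorname{ch}(G)\ge D$. It is covered by the graphs $C_j[X,Y]$ with helpers $a_j,b_j$.

(2) For each piece, $F$ together with all edges of $G$ at $a$ and $b$ is a chain graph. Suppose $s$ vertices on each side are neither helpers nor in $X\cup Y$, so that $s\ge\varepsilon n/2$. Take a maximum matching between them, of size $s-\delta$.

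By Hall's theorem there are sets $S,U$ with $e(S,U)=0$, $|S|,|U|\le s$ and $|S|+|U|=s+\delta$. Then $|S||U|\ge\delta s/2$, so Lemma 3 gives $\delta=O(1/q)=o(m)$. Use one double star for each matching edge and one star for each unmatched vertex. A further $o(m)$ stars finish $G[X,Y]$. The total is $n-m+o(m)$ chain graphs. ∎

A *skeleton* for $H$ is a set of quadruples $(a,b,x,y)$ with $xy\in H$ and with distinct helpers $a,b$. We say that $a$ *serves* $x$, that $b$ *serves* $y$, and that $xy$ is *central*. The skeleton is *realized* if $ab$, $ay$ and $xb$ are edges for each quadruple. For $e=xy\in H$ put
$$V_e=\{ay:a\text{ serves }x\}\cup\{xb:b\text{ serves }y\}.$$
These sets are pairwise disjoint. Call $e$ *hit* if $V_e$ contains an edge. A realized skeleton gives double-star pieces that cover all hit edges.

Finally, for (b) and (c), write $\tau=\sqrt{q^3n/k}$. For fixed $k$,
$$n\tau^{k+1}\asymp(q/q_k)^{3(k+1)/2},\qquad n\tau^{k+2}\asymp(q/q_{k+1})^{3(k+2)/2}.\tag{1}$$
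In case (c), take $k=(1\pm\varepsilon)2\log n/\log(1/w)$. Then $\tau^2\asymp w\log(1/w)$, and so
$$k\to\infty,\qquad k=o(\log n),\qquad \tau^k=n^{-(1\pm\varepsilon)+o(1)}.\tag{2}$$

## 3. Upper bounds on $D$

In each case we show that a.a.s. no $m$-pair is coverable.

### 3.1. The first term in (a)

Let $\lambda\le\frac15\log n$, so that $d\to\infty$, and put $m=(2+\varepsilon)n\log d/d$. A.a.s. all degrees in $G$ are at most $\Delta=qn+n^{1/5}$. Note that $q\Delta^2=\lambda+o(1)$ and $q^2\Delta^3\le n^{-1/3+o(1)}=o(e^{-\lambda})$.

Fix an $m$-pair, expose $G-X$, and suppose that its degrees are at most $\Delta$. For nonempty $S\subseteq Y$, let $W_S$ be the set of $b\in B\setminus Y$ such that $S\cup\{b\}$ has a common neighbour outside $X$. Put $\pi_S=1-(1-q)^{|W_S|}$ and $\rho=q/(1-q)$.

If the pair is coverable, then for every $x\in X$ the set $N(x)\cap Y$ can be partitioned into sets $S_i$ such that $x$ has distinct neighbours $b_i\in W_{S_i}$. These events are independent for different $x$. By BK, each has probability at most
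$$(1-q)^m\prod_S(1+\rho^{|S|}\pi_S)\le\exp\Big(-qm+\sum_S\rho^{|S|}\pi_S\Big).$$

Singletons have $|W_S|\le\Delta^2$, so they contribute at most $qm-(1-o(1))qme^{-\lambda}$ to the sum. In general, $\pi_S$ is at most $q\Delta$ times the number of common neighbours of $S$ outside $X$. So the larger sets contribute at most
$$q\Delta\cdot m\Delta\cdot\rho\big((1+\rho)^\Delta-1\big)=O(mq^3\Delta^3)=o(qme^{-\lambda}).$$
Since $qme^{-\lambda}=(2+\varepsilon)\log d$, the pair is coverable with probability at most $d^{-(2+\varepsilon-o(1))m}$. There are at most $(en/m)^{2m}\le d^{2m}$ pairs, so the union bound succeeds.

### 3.2. Regular subpairs

Suppose $qm\ge n^{0.1}$, and put $L=7q^2m+\log^3n$. Call a pair with sides of size at most $m$ *regular* if its induced graph has $(1-o(1))qm^2$ edges, degrees at most $(1+o(1))qm$, and codegrees at most $L$.

*A.a.s. every $m$-pair has a regular subpair.* To see this, let $\eta=1/\log n$ and fix an $m$-set $Y$. The probability that $\eta m$ vertices each have more than $(1+\eta)qm$ neighbours in $Y$ is at most $(2ne^{-\eta^2qm/3})^{\eta m}$. The probability that $\eta m$ disjoint pairs each have more than $L$ common neighbours in $Y$ is at most $(n^2e^{-L})^{\eta m}$. Both are $o(n^{-m})$.

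So deleting $3\eta m$ vertices from each side gives the degree and codegree conditions. The edge count follows from Chernoff's inequality, applied to all pairs of sets with sizes in $[m/2,m]$.

### 3.3. Cases (b), (c) and the second term in (a)

**Claim.** Suppose $q\ge n^{-2/3}$, $1\le k=o(\log n)$, and $C^kn\tau^{k+2}\to0$ for every constant $C$. Then a.a.s. $D<m:=(1+\varepsilon)\sqrt{kn/q}$.

By (1) and (2), this gives the required bounds. For $q<n^{-2/3}$, the minimum in (a) is its first term.

*Proof.* Here $qm\ge n^{1/6}$ and $\mu:=q^2m\le2k\tau=o(\log n)$. There are $e^{o(n)}$ pairs with sides of size at most $m$. Fix one, and suppose it is regular and covered by pieces $F_j$.

Each $F_j$ has a spanning double star $T_j$. Assign every edge outside $\bigcup T_j$ to one piece containing it, and let $R_j$ be the set assigned to $F_j$. Retain only the indices with $|T_j|+|R_j|>k$, where sizes count edges. There are at least $(1+\varepsilon)kn$ edges and at most $n$ pieces, so the retained indices satisfy
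$$\sum_j(|T_j|+|R_j|-k)\ge\varepsilon kn.\tag{3}$$

Let $H'$ be $G[X,Y]$ with the retained sets $R_j$ removed. It contains every $T_j$ and has degrees at most $2qm$. A specified choice of $H'$ and of the retained $(a_j,b_j,T_j,R_j)$ occurs with probability at most
$$\Pr(G[X,Y]=H')\prod_jq^{|T_j|+2}(2q)^{|R_j|}.$$

The graph $H'$ has at most $2qm^2\binom{4qm}i$ double stars with $i+1$ edges, and each spans at most $i^2$ further pairs. Multiply the last bound by $\exp\big(\sum_j(|T_j|+|R_j|-k)-\varepsilon kn\big)$, which is at least $1$ by (3), and sum over all choices. The result is at most $e^{-\varepsilon kn}(1+W)^n$, where
$$W=2n\mu^2\sum_{\substack{i+j\ge k\\ i\le4qm}}\frac{(4e\mu)^i}{i!}\cdot\frac{(2eqi^2)^j}{j!}.$$

If $i\le n^{0.01}$, then $qi^2\le\mu$. These terms contribute at most
$$2n\mu^2\sum_{\ell\ge k}(6e\mu)^\ell/\ell!\le C^kn\tau^{k+2}=o(1).$$
For larger $i$, the sum over $j$ is at most $e^{8e\mu i}=n^{o(i)}$. These terms contribute at most $2n\mu^2\sum_{i>n^{0.01}}(n^{o(1)}/i)^i=o(1)$. Hence $W=o(1)$, and the union bound succeeds. ∎

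### 3.4. Case (d)

Fix $0<t'<t$ and let $m=2qn/t'$. Then $qm^2=\Theta(n\log n)$, and for some $\delta>0$,
$$qm^2\gamma(t')\ge(1+\delta)n\log n.$$
A.a.s. $G$ contains no $K_{7,7}$. Fix one of the $e^{o(n)}$ pairs with sides of size at most $m$, condition on $H=G[X,Y]$, and suppose that the pair is regular.

For $v\notin X\cup Y$, let $\xi_v$ be the largest number of neighbours that $v$ has in the common $H$-neighbourhood of two vertices. These variables are independent, and $\Pr(\xi_v\ge j)\le m^2(qL)^j$ with $qL=n^{-1/3+o(1)}$. Thus $\mathbb Ee^{\xi_v}=O(1)$, and $\sum_v\xi_v=O(n)$ except with probability $e^{-n}$.

Suppose that $H$ is covered. In each piece, list the two sides by decreasing degree as $x_1,x_2,\dots$ and $y_1,y_2,\dots$. Every edge of the piece meets some $x_i$ or $y_i$ with $i\le6$. So at most $5(\xi_a+\xi_b)$ of its edges avoid both $x_1$ and $y_1$. The quadruples $(a,b,x_1,y_1)$ therefore form a realized skeleton that hits a set $E'$ of $e(H)-O(n)$ non-central edges.

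The expected number of realized skeletons is at most $(1+n\,e(H)q^3)^n=e^{(1+o(1))n\log n}$. There are $e^{o(n\log n)}$ choices of $E'$. For a fixed skeleton, the events that the edges of $E'$ are hit are mutually independent and independent of realization.

The average of $|V_e|$ over $E'$ is at most $(2+o(1))n/m$. Since $v\mapsto\log(1-(1-q)^v)$ is increasing and concave, all of $E'$ is hit with probability at most $\exp(-(1-o(1))qm^2\gamma(t'))$. The product of the three bounds is at most $e^{-(\delta-o(1))n\log n}$, which suffices.

### 3.5. Case (e)

We use short lists, as in [1, 3]. Let $m=(2+\varepsilon)n\psi/\log w$ and $h=\lceil3\log n/\log(1/q)\rceil$. A.a.s. $G$ has no $K_{h,h}$. We have $h=O(\log n)$. Also $h=w^{o(1)}$, because $h\le12$ when $q\le n^{-1/4}$.

For each piece of a cover, give $a$ the list of the first $h$ vertices of $V(F)\cap X$ in order of decreasing degree, or all of them if there are fewer. Give $b$ the corresponding list from $Y$. Every edge $xy$ of $G[X,Y]$ then satisfies:

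> $(*)$ For some $a$ whose list contains $x$, the vertex $y$ is adjacent to $a$ and to all predecessors of $x$ in that list; or the same holds with the sides exchanged.

There are $e^{O(hn\log n)}$ choices of the pair and the lists. Fix one.

**Suppose $q\le\log^{-2}n$.** Then $\psi\sim q$. We may take the pair to be regular, and we condition on $H=G[X,Y]$. Now $(*)$ for an edge $e$ says that a certain set $U_e$ of pairs, each containing a helper, includes an edge. Each pair lies in at most $h$ of these sets, and
$$\sum_e|U_e|\le2n\big((1+o(1))qm+hL\big)=(2+o(1))nqm.$$
By the inequalities of Finner and Jensen, all edges satisfy $(*)$ with probability at most
$$\exp\Big(-\frac{e(H)}h\,e^{-(2+o(1))qn/m}\Big)=\exp\big(-w^{\varepsilon/(2+\varepsilon)-o(1)}n\log n\big).$$
This beats the number of choices.

**Suppose $q>\log^{-2}n$.** Then $\log w\sim\log n$ and $m=n^{1-o(1)}$. Here we take an $m$-pair and do not condition. Delete, from the pair and from all lists, the $o(m)$ vertices that occur in more than $hn\log n/m$ lists. This preserves $(*)$ for the remaining edges.

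Let $u(v)$ be the sum of $-\log(1-q^i)$ over the occurrences of $v$ in the shortened lists, where $i$ is the position of the occurrence. On each side, $\sum_vu(v)\le n\psi$. By Harris's inequality, $xy$ is an edge violating $(*)$ with probability at least $qe^{-u(x)-u(y)}$. By Jensen's inequality, these probabilities sum to at least
$$(1-o(1))qm^2e^{-(2+o(1))n\psi/m}=n^{1+\varepsilon/(2+\varepsilon)-o(1)}.$$
Each random pair is involved in $n^{o(1)}$ of these events. By Finner's inequality, none occurs with probability at most $\exp(-n^{1+\varepsilon/3})$. This again beats the number of choices.

## 4. Two covering lemmas

Fix $X$ and $Y$. A *pool of size $N$* is a pair of $N$-sets $A_0\subseteq A\setminus X$, $B_0\subseteq B\setminus Y$ from which helpers are taken. It uses only the pairs in $A_0\times Y$, $X\times B_0$ and $A_0\times B_0$. Disjoint pools are thus independent of each other and of $G[X,Y]$.

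Let $\Gamma(v)$ be the neighbourhood of $v$ in the pool. Call $xy\in X\times Y$ *bad* if $\Gamma(y)\times\Gamma(x)$ contains no edge. Put $\lambda_0=q^3N^2$. If $N=\Theta(n)$ and $\Omega(1)\le\lambda_0\le2\log n$, then for $y\ne y'$,
$$\Pr(xy\text{ bad})=(1+O(n^{-0.09}))e^{-\lambda_0},\qquad\Pr(xy,xy'\text{ both bad})=(1+O(n^{-0.09}))e^{-2\lambda_0}.\tag{4}$$
Indeed, $|\Gamma(x)|$, $|\Gamma(y)|$ and $|\Gamma(y)\cup\Gamma(y')|$ are within a factor $1\pm n^{-0.1}$ of their means, except with superpolynomially small probability. For $\lambda_0>2\log n$, monotonicity gives $\Pr(xy\text{ bad})=O(n^{-2})$.

**Lemma 5.** Let $\varepsilon n^{-2/3}\le q\le n^{-3/5}$ and $N\ge\varepsilon n$. Let $H$ be a fixed graph on $X\cup Y$ with degrees at most $\sqrt n$ and $e(H)\le(1-\varepsilon)N$. Suppose that $e(H)\le n^{1-\varepsilon}$ or $\lambda_0\ge\varepsilon\log n$. Then, for some $c=c(\varepsilon)>0$, the following holds a.a.s. After $O(1/q)$ vertices are discarded, single-edge pieces from the pool cover all remaining edges, except the bad ones and at most $n^{-c}e^{-\lambda_0}e(H)$ others.

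*Proof.* Split the pool into $(A_1,B_1)$ of size $(1-\varepsilon/2)N$ and $(A_2,B_2)$ of size $\varepsilon N/2$. Expose all the sets $\Gamma(v)$. A.a.s. all degrees into each $A_i$ and $B_i$ are within a factor $1\pm n^{-0.1}$ of their means.

*Private pairs.* For $e=xy\in H$, let $\Pi_e$ consist of the pairs in $\Gamma(y)\times\Gamma(x)$ that lie in no such product for another edge of $H$. Let $Z_a=\bigcup_{y'\in N(a)\cap Y}N_H(y')$. By Chernoff's inequality, a.a.s. $|Z_a|\le n^{0.51}$ for all $a$.

A pair $(a,b)\in\Gamma(y)\times\Gamma(x)$ lies outside $\Pi_e$ only if $a$ has a neighbour in $N_H(x)\setminus\{y\}$, or $b$ has a neighbour in $Z_a\setminus\{x\}$. By Chernoff's inequality, a.a.s. for every $e$, at most $qn^{0.92}$ vertices $a\in\Gamma(y)$ are of the first kind. Likewise, for each $a$, at most $qn^{0.92}$ vertices $b\in\Gamma(x)$ are of the second kind. So each of the disjoint sets $\Pi_e$ omits only an $O(n^{-0.08})$ fraction of its product.

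*The algorithm.* Reveal the number of edges in each of the four parts $\Pi_e\cap(A_i\times B_j)$, but not their positions. Let $\xi_e$ be their total. Call $e$ *poor* if a part with $i=j$ has fewer than $\varepsilon^3\log n/10$ edges. Take $c>0$ small. The hypothesis, with the Chernoff and Markov inequalities, shows that a.a.s. at most $n^{1-3c}$ edges are poor.

To *try* $e$ in some parts, reveal the positions of the edges in those parts. If one has both ends unused, take those ends as the helpers of $e$. There are three rounds, and edges at discarded vertices are always skipped.

1. Try each poor edge in all four parts. Discard a vertex as soon as it has more than $qn^{1-c}$ used neighbours.
2. Try each other edge in $A_1\times B_1$. Discard a vertex as soon as it has fewer than $\varepsilon qN/4$ unused neighbours in $A_1\cup B_1$.
3. Try the failures of round 2 in $A_2\times B_2$. Discard a vertex as soon as it has more than $qn^{1-c}$ used neighbours in $A_2\cup B_2$.

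*Analysis.* Given the past, the positions revealed in a try are uniformly distributed. A try in round 2 thus fails with probability at most $(1-\varepsilon^2/20)^{\varepsilon^3\log n/10}$. So a.a.s. at most $n^{1-3c}$ edges reach round 3.

At least $\varepsilon N/2$ vertices of each of $A_1,B_1$ stay unused. Apply Lemma 3 to the relevant used or unused sets at the end of each round. It shows that $O(1/q)$ vertices are discarded.

In rounds 1 and 3, at most a fraction $\beta=O(n^{-c})$ of each tried part has a used end. So a.a.s. no try fails in round 3, and a try in round 1 fails with probability at most $\beta^{\xi_e}$. If $\xi_e=0$ and $e$ is not bad, then its product contains an edge outside $\Pi_e$. The probability that $e$ fails in round 1 and is not bad is therefore at most
$$\mathbb E\big[\xi_e\beta^{\xi_e}\big]+O(\lambda_0n^{-0.08})\Pr(\xi_e=0)=O(\lambda_0n^{-c})\,e^{-\lambda_0(1-O(n^{-c}))}.$$
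If $\lambda_0>2\log n$, this is $o(1/n)$. Otherwise Markov's inequality gives the lemma with $c/2$ in place of $c$. ∎

**Lemma 6.** Let $q\ge n^{-3/5}$, and let $H$ be a fixed graph on an $m$-pair with $m\ge n^{0.65}$. A pool of size $N\ge\varepsilon n$ a.a.s. almost covers $H$ in each of the following cases.

1. $e(H)\le(1-\varepsilon)N$. Here single-edge pieces cover all edges that avoid some set of $O(n^{3/5})$ vertices.
2. $q=n^{-1/3+o(1)}$, $m=n^{2/3+o(1)}$, the degrees of $H$ are at most $2qm$, and $e(H)=o(Kn)$, where $K=\log n/\log(2+m/(qn))$.

*Proof.* (1) Discard the at most $2\sqrt n$ vertices of degree above $\sqrt n$. Randomly thin the pool's edges to density $n^{-3/5}$ and apply Lemma 5. Now $\lambda_0=\Theta(n^{1/5})$, so a.a.s. there are no bad edges and no other exceptions.

(2) Note that $K\to\infty$ and $K=O(\log n)$. Using half of the pool, we remove stars until fewer than $n/K$ edges remain. Part 1, applied to the other half, then finishes the proof.

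Suppose $\kappa n$ edges remain, where $1/K\le\kappa=o(K)$, and put $\ell=\lceil\sqrt{\kappa K}\rceil$. Greedily choose $n^{1/4}$ vertex-disjoint stars centred in $X$, each with $\kappa n/(2m)$ leaves. This is possible because their vertices meet only $n^{11/12+o(1)}$ edges. Divide the leaves of each star into $\ell$ equal groups.

Expose the neighbours in $Y$ of a new helper $a$. It has a neighbour in every group of a given star with probability at least
$$\left(\frac{\kappa}{4\ell\,(2+m/(qn))}\right)^{\ell}=n^{-o(1)},$$
because $\ell=o(K)$ and $\ell\log(\ell/\kappa)=o(K)$. The stars are disjoint, so one of them succeeds except with probability $\exp(-n^{1/5})$. Remove $\ell$ of its edges whose leaves are adjacent to $a$. This decreases $\sqrt\kappa$ by at least $\sqrt K/(2n)$, so the process takes $o(n)$ steps.

Each removed star, with centre $x$ and helper $a$, still needs a helper $b$ adjacent to both. Process the centres in turn, exposing their edges to unused helpers in $B$. Each centre has $n^{2/3+o(1)}$ such neighbours and needs at most $2qm$ of them. Each associated $a$ is adjacent to an available one, except with probability $\exp(-n^{1/3-o(1)})$. ∎

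## 5. Lower bounds on $D$

We construct the covers required by Lemma 4(2). Sections 5.1 and 5.4 strengthen a weak second moment bound by concentration. This idea is due to Frieze [5], and it appears in an argument of Łuczak presented in [1].

### 5.1. Case (a)

Let $m=(1-\varepsilon)\min\{2n\log d/d,\sqrt{n/q}\}$, so that $qme^{-\lambda}\le2(1-\varepsilon)\log d$. Fix an $n_0$-pair $(X_0,Y_0)$ with $n_0=n/\log^2d$, and let all other vertices form the pool. Let $G^*$ be the part of $G$ outside $X_0\times Y_0$.

We may assume that either $\lambda\to0$ or $\lambda=\Omega(1)$. In the first case, declare every pair in $X_0\times Y_0$ bad. In the second, $\log d=\Theta(\log n)$, and so $\lambda_0=\lambda-o(1)$. Write $b(I,J)$ for the number of bad pairs in $I\times J$.

For an $m$-pair $\pi=(X,Y)$ inside $(X_0,Y_0)$, let $\mathcal G_\pi$ be the event that both of the following hold.

* For all $I\subseteq X$ and $J\subseteq Y$,
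$$(1-q)^{-b(I,J)}\le d^{(1-\varepsilon/2)(|I|+|J|)}e^{m/\log n}.\tag{5}$$
* After $\varepsilon m$ vertices are deleted from each side, the non-bad edges of $G[X,Y]$ can be covered by at most $(1-\varepsilon)n$ single-edge pieces from the pool.

We claim that $\Pr(\mathcal G_\pi)\to1$. If $\lambda\to0$, this follows from $|I||J|\le m(|I|+|J|)/2$.

Otherwise, let $b_v$ count the bad pairs of $\pi$ at $v$. By (4) and Cauchy–Schwarz, $\mathbb E|b_v-me^{-\lambda_0}|=O(n^{-0.04})me^{-\lambda}$. Also
$$b(I,J)\le\tfrac12me^{-\lambda_0}(|I|+|J|)+\sum_{v\in X\cup Y}|b_v-me^{-\lambda_0}|,$$
so Markov's inequality gives (5) a.a.s. The second condition follows from Lemma 5. That lemma applies because $qm^2\le(1-\varepsilon)^2n$, and $qm^2\le n^{0.9}$ unless $\lambda\ge0.1\log n$. Its losses are $O(1/q+n^{-c}m\log n)=o(m)$. This proves the claim.

Now condition on $G^*$. A.a.s. the average over $\pi$ of $\Pr(\mathcal G_\pi\mid G^*)$ is at least $1/2$. Let $\mathcal N_\pi$ be the event that no bad pair of $\pi$ is an edge. Given $G^*$, it is independent of $\mathcal G_\pi$.

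Let $Z$ be the average over $\pi$ of $\mathbf 1_{\mathcal G_\pi\cap\mathcal N_\pi}/\Pr(\mathcal N_\pi)$. Then $\mathbb EZ\ge1/2$. Put $z=d^{1-\varepsilon/2}$, and let $X,X'$ be independent uniform $m$-subsets of $X_0$. By (5),
$$\mathbb EZ^2\le e^{m/\log n}\big(\mathbb E\,z^{|X\cap X'|}\big)^2\le\exp\big(m/\log n+2zm^2/n_0\big)=e^{o(m)}.$$
Hence $\Pr(Z>0)\ge e^{-o(m)}$.

Let $\Phi$ be the largest size of a balanced subpair of $(X_0,Y_0)$ that can be covered by at most $(1-\varepsilon)n$ single-edge pieces from the pool. If $Z>0$, then $\Phi\ge(1-\varepsilon)m$. Talagrand's inequality applies to $\Phi$, with the sets $N(x)\cap Y_0$ for $x\in X_0$ as variables. It gives $\Phi\ge(1-2\varepsilon)m$ a.a.s., which proves (a).

### 5.2. The bound $D\ge(1-o(1))\sqrt{n/q}$ in (b)

Suppose $\lambda\ge\frac15\log n$ and $q=O(q_2)$. Fix an $m$-pair with $m=(1-\varepsilon)\sqrt{n/q}$, and use all other vertices as the pool.

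If $q\ge n^{-3/5}$, apply Lemma 6(1). Otherwise apply Lemma 5 and (4). When $\lambda_0>2\log n$, a.a.s. no edges are excepted. When $\lambda_0\le2\log n$, at most $n^{4/5+o(1)}$ are, whereas $m=n^{5/6-o(1)}$. In each case $G[X,Y]$ is almost covered.

In the remaining constructions we fix an $m$-pair, put $H=G[X,Y]$, and use a *main pool* of size $(1-\varepsilon/2)n$ and a disjoint *reserve pool* of size $\varepsilon n/4$. Edges left uncovered by the main pool are passed to Lemma 6 with the reserve pool.

### 5.3. The rest of (b), and case (c)

**Claim.** Suppose $2\le k=o(\log n)$ and $\tau\le1$. Suppose also that $R:=n\tau^{k+1}$ satisfies $R/C^k\to\infty$ for every constant $C$. Then a.a.s. $D\ge(1-o(1))\sqrt{kn/q}$.

By (1) and (2), this completes (b) and (c).

*Proof.* Let $m=(1-\varepsilon)\sqrt{kn/q}$, so that $q^2m=(1-\varepsilon)k\tau$. Condition on $H$. A.a.s. its degrees are $(1+o(1))qm$ and its codegrees are at most $\log^2n$.

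Fix $0<\delta<\varepsilon/2$, a subgraph $H'\subseteq H$ with at least $\delta qm^2$ edges, and sets $A',B'$ of $\delta n$ helpers each. Write $\lesssim$ for inequalities up to a factor $C^k$, where $C$ may depend on $\delta$. Such a factor is $n^{o(1)}$.

Put $s=\lceil(k+1)/2\rceil$ and $s'=k+1-s$. A *gadget* is a tuple $(a,b,x,y,S,T)$ with
$$a\in A',\quad b\in B',\quad y\in S\subseteq N_{H'}(x),\quad x\in T\subseteq N_{H'}(y),\quad|S|=s,\quad|T|=s'.$$
It is *present* if $ab$ and all pairs in $\{a\}\times S$ and $T\times\{b\}$ are edges. A present gadget gives a double-star piece with $k$ edges.

At least half the edges of $H'$ have both ends of degree at least $\delta qm/4$. So the expected number of present gadgets is
$$\Lambda\gtrsim n^2\cdot qm^2\cdot(qm/k)^{k-1}q^{k+2}\gtrsim nR.$$

Condition on one gadget being present. We bound the expected number of present gadgets $(a_1,b_1,x_1,y_1,S_1,T_1)$ that share a required pair with it. We use $\binom{2qm}jq^j\lesssim\tau^j\le1$ for $j\le k$.

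* *Both helpers are shared, and $S_1\cup T_1$ misses $S\cup T$.* The contribution is $\lesssim qm^2\cdot q^2\tau^{k-1}\lesssim R/(qn)$.
* *Both helpers are shared, and these sets meet.* Give weight $1$ to vertices of $S\cup T$ and weight $q$ to the others. Each $H$-neighbourhood has weight $O(k)$, and one of $x_1,y_1$ has a neighbour in $S\cup T$. So the choices of $x_1y_1$ have total weight $O(k^3)$, and the contribution is $\lesssim1$.
* *Only $a$ is shared, and $|S_1\cap S|=1$.* The choices of $(x_1,S_1)$ contribute $\lesssim qm\tau^{s-1}$. Those of $(y_1,b_1,T_1)$ contribute $\lesssim nq^2\tau^{s'-1}$. The product is $\lesssim R/(qm)$.
* *Only $a$ is shared, and $|S_1\cap S|\ge2$.* There are at most $s^2\log^2n$ choices of $x_1$. The contribution is $\lesssim nq^2\tau^{s'-1}\log^2n\lesssim R\log^2n/(m\tau^s)$.

The cases in which only $b$ is shared are symmetric, with $s'\le s$ in place of $s$.

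We have $m=\Omega(n^{2/3}\tau^{-1/3})$ and $\tau\ge n^{-1/(k+1)}$. Since $(s-\frac13)/(k+1)\le\frac59$, it follows that $m\tau^s=\Omega(n^{1/9})$. So the total contribution is $\lesssim1+Rn^{-0.1}$.

By Janson's inequality, no gadget is present with probability $e^{-\omega(kn)}$. There are only $e^{O(kn)}$ choices of $(H',A',B')$, so a.a.s. every choice has a present gadget.

Now greedily take edge-disjoint pieces with $k$ edges from the main pool. At most $e(H)/k\le(1-\varepsilon)n$ pieces are taken, so $\delta n$ helpers always remain on each side. The process therefore leaves fewer than $\delta qm^2$ edges. Letting $\delta\to0$ slowly, we leave $o(kn)$ edges.

For bounded $k$, apply Lemma 6(1). If $k\to\infty$, then $n^{-1/(k+1)}\le\tau\le1$ gives $q=n^{-1/3+o(1)}$ and $m=n^{2/3+o(1)}$. It also gives $k=O(K)$, since $m/(qn)\le1/\tau$. Apply Lemma 6(2). ∎

### 5.4. Case (d)

Let $m=(1-\varepsilon)2qn/t$ and $r=t/(2q)$. Then
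$$rm=(1-\varepsilon)n,\qquad \gamma(t)\frac{qm}{2r}\sim\frac{1-\varepsilon}2\log n.\tag{6}$$

Condition on $H$. A.a.s. its degrees are $(1+o(1))qm$ and its codegrees are $n^{o(1)}$. Also, any two sets of at least $m/\log^3n$ vertices on opposite sides span $n^{1-o(1)}$ edges. Note that $e(H)=\Theta(n\log n)$.

Write the edges used by the main pool as $G_0\cup G_1$, where $G_0$ and $G_1$ are independent and have densities $q/\log n$ and $(1-o(1))q$. We realize skeletons in $G_0$ and hit edges with $G_1$.

**Step 1: a well-spread random skeleton.** Call $(a,b,x,y)$ *valid* if $xy\in H$ and $ab,ay,xb\in G_0$. A.a.s. the following hold.

1. Each pair $(a,x)$ or $(b,y)$ lies in at most $n^{1/3+o(1)}$ valid quadruples.
2. Any sets of $\varepsilon n/2$ helpers on each side, together with any sets of $m/\log^2n$ vertices in each of $X$ and $Y$, span at least $n^{2-o(1)}$ valid quadruples.
3. For every skeleton serving each vertex at most $r$ times, at most $n^{1+o(1)}$ valid quadruples $(a,b,x,y)$ are such that $a$ serves $x$ and $b$ serves $y$.

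By Chernoff's inequality, in $H\cup G_0$ any $a$ and $x$ have at most $n^{o(1)}$ common neighbours in $Y$ and at most $n^{1/3+o(1)}$ in the pool. The same holds with the sides exchanged. This gives property 1. For the other two, expose the pairs between helpers last.

For property 2, Lemma 3(1) and the density condition on $H$ give $n^{7/3-o(1)}$ paths $ayxb$ within the four sets. Each pair $ab$ is the pair of ends of at most $n^{1/3+o(1)}$ of them. Chernoff's inequality bounds the failure probability by $\exp(-n^{5/3-o(1)})$, against $e^{O(n)}$ choices of the sets.

For property 3, choose $a$, which determines $x$. Then choose their common neighbour $y$, and then $b$ serving $y$. This gives at most $n^{4/3+o(1)}$ candidates, with distinct pairs $ab$. Apply Chernoff's inequality and a union bound over the at most $n^{3n}$ skeletons.

Fix such a $G_0$. Build a random skeleton $\sigma$ in $(1-\log^{-2}n)rm$ steps. At each step, choose uniformly a valid quadruple whose helpers are unused and whose $x,y$ are each served fewer than $r$ times. By property 2, there are always at least $n^{2-o(1)}$ choices.

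At the end, all but $m/\log n$ vertices on each side are served at least $(1-1/\log n)r$ times. Let $H_\sigma$ be the subgraph of $H$ that they induce. Then $e(H_\sigma)\sim e(H)$.

Let $S(\sigma,\sigma')$ be the set of helpers that serve the same vertex in $\sigma$ and in $\sigma'$. For fixed $\sigma$, apply properties 1–3 at each step of the construction of $\sigma'$. This gives
$$\mathbb E_{\sigma'}\,n^{|S(\sigma,\sigma')|/2}\le\big(1+n^{1/2}n^{-2/3+o(1)}+n\cdot n^{-1+o(1)}\big)^n=e^{o(n\log n)}.\tag{7}$$

**Step 2: a truncated second moment.** Fix a possible outcome $\sigma$. Each $e\in H_\sigma$ has $|V_e|\sim2r$, so it is hit with probability $p_e\sim1-e^{-t}$. Let $\mathcal E_\sigma$ be the event that all these edges are hit. Put
$$L_\sigma=\mathbf 1_{\mathcal E_\sigma}/\Pr(\mathcal E_\sigma),\qquad Q=\Pr(\,\cdot\mid\mathcal E_\sigma),\qquad V_\sigma=\bigcup_{e\in H_\sigma}V_e.$$
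For a set $C$ of pairs, let $\ell_e(C)=\Pr(e\text{ is hit}\mid G_1\cap C)/p_e$. Then $\mathbb E[L_\sigma\mid G_1\cap C]=\prod_e\ell_e(C)$. For a set $S$ of helpers, let $C_S$ be the set of pairs meeting $S$.

We claim that, with $Q$-probability $1-o(1)$, every outcome $\sigma'$ satisfies
$$\mathbb E\big[L_\sigma\mid G_1\cap(C_S\cup V_{\sigma'})\big]\le n^{|S|/2}e^{o(n\log n)},\qquad\text{where }S=S(\sigma,\sigma').\tag{8}$$
All error terms here are uniform in $\sigma$ and $\sigma'$.

First, $\mathbb E_Q\log\ell_e(C)$ is the relative entropy of $Q$ with respect to $\Pr$ on the $j=|V_e\cap C|$ coordinates in $V_e\cap C$. Under $Q$ the coordinates in $V_e$ are exchangeable, so the entropy of $j$ of them is concave in $j$. The relative entropy is a linear function of $j$ minus this entropy, and hence is convex. It equals $0$ at $j=0$ and $\log(1/p_e)$ at $j=|V_e|$. Thus, as in Han's inequality,
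$$\mathbb E_Q\log\ell_e(C)\le\frac{|V_e\cap C|}{|V_e|}\log\frac1{p_e}.$$

Put $\eta=1/\log n$ and $\hat\ell_e=\max\{\ell_e(C_S),\eta\}$. This truncation increases the expected logarithm by at most $\eta$, since $u\log(\eta/u)\le\eta$. Each helper lies in at most $(1+o(1))qm$ pairs of $V_\sigma$. So (6) gives
$$\mathbb E_Q\sum_e\log\hat\ell_e\le\tfrac12|S|\log n+O(n).$$
Under $Q$, the $O(n\log n)$ summands are independent and have absolute value $O(\log\log n)$. By Hoeffding's inequality, a deviation of $n\log^{3/4}n$ has probability $o(4^{-n})$. So, with $Q$-probability $1-o(1)$,
$$\prod_e\hat\ell_e\le n^{|S|/2}e^{o(n\log n)}\qquad\text{for all }S.$$

Next let $U=(V_\sigma\cap V_{\sigma'})\setminus C_S$, with $S=S(\sigma,\sigma')$. The codegree bound for $H$ gives $|U|\le n^{1+o(1)}$. Under $Q$, any $j$ specified pairs are all edges with probability at most $(O(q))^j$. So $U$ contains $20n$ edges with probability at most $n^{-6n}$. With $Q$-probability $1-o(1)$, this happens for no $\sigma'$.

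If $V_e\cap U$ contains no edge, then $\ell_e(C_S\cup V_{\sigma'})\le\ell_e(C_S)$. For each of the at most $20n$ other $e$, we have $\ell_e(C_S\cup V_{\sigma'})\le1/p_e=O(\log n)\hat\ell_e$. This proves (8).

Let $\mathcal T_\sigma$ be the event that (8) holds for all $\sigma'$, and put $Z=\mathbb E_\sigma[L_\sigma\mathbf 1_{\mathcal T_\sigma}]$. Then $\mathbb EZ=1-o(1)$. The variable $L_{\sigma'}$ has mean $1$ and is determined by $G_1\cap V_{\sigma'}$. Bound $\mathbf 1_{\mathcal T_\sigma}$ by the indicator of (8) for this one $\sigma'$, and condition as in (8). This gives
$$\mathbb E[L_\sigma\mathbf 1_{\mathcal T_\sigma}L_{\sigma'}]\le n^{|S(\sigma,\sigma')|/2}e^{o(n\log n)}.$$
By (7), $\mathbb EZ^2\le e^{o(n\log n)}$. So some $\mathcal E_\sigma$ occurs with probability at least $e^{-o(n\log n)}$.

**Step 3: concentration.** Let $\Phi$ be the largest number of edges of $H$ hit in $G_1$ by a skeleton realized in $G_0$. For each skeleton the sets $V_e$ are disjoint, so Talagrand's inequality applies with the pairs of $G_1$ as variables. Since $e(H)=\Theta(n\log n)$, Step 2 gives $\Phi=e(H)-o(n\log n)$ a.a.s. Lemma 6(2), with $K=\Theta(\log n)$, almost covers the rest.

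### 5.5. Case (e)

Let $m=(1-2\varepsilon)2n\psi/\log w$ and $r=(1-\varepsilon)n/m$. Then $r\to\infty$ and $2r\psi\ge(1+\varepsilon)\log w$.

**Suppose $q\to0$.** Then $\psi\sim q$, $r\le qm$ and $r\le n^{1/3+o(1)}$. Randomly thin $H$ to a graph $H_0$ of density $r/m$. A.a.s. $e(H_0)\sim(1-\varepsilon)n$, all but $o(m)$ of its degrees are $(1+o(1))r$, and all are $O(r+\log n)$.

Write the main pool's edges as an independent union $G_0\cup G_1$, with densities $n^{-3/5}$ and $(1-o(1))q$. By Lemma 6(1), single-edge pieces in $G_0$ cover all but $O(n^{3/5}(r+\log n))=o(n)$ edges of $H_0$. They form a realized skeleton in which all but $o(m)$ vertices are served at least $(1-o(1))r$ times.

An edge of $H$ between two such vertices is not hit in $G_1$ with probability at most $w^{-1-\varepsilon+o(1)}$. Since $qm^2\le wn\log n$, a.a.s. at most $w^{-\varepsilon/2}n\log n$ of these edges remain. If $w\ge(\log n)^{3/\varepsilon}$, apply Lemma 6(1). Otherwise apply Lemma 6(2), with $K=\Theta(\log n)$.

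**Suppose $q$ is bounded away from $0$.** We use a two-sided version of the Latin rectangles of [1]. Here $r=\Theta(\log n)$. Choose a constant $s$ such that
$$\prod_{i=1}^s(1-q^i)^{2r}\le n^{-1-\varepsilon/2}.$$

Identify $X$ with $\{0,\dots,s-1\}\times\mathbb Z_{m/s}$. For each slope $j=1,\dots,sr$, the *lines* $\{(i,z+ij):0\le i<s\}$, with $z\in\mathbb Z_{m/s}$, partition $X$. Two distinct lines share at most one point, since $s^2r<m/s$.

Order each line of slope $j$ cyclically, starting at $i\equiv j\pmod s$. Each vertex then occupies each position exactly $r$ times. Give each of the $rm$ lines its own helper from the main pool. Do the same for $Y$.

Call two lines of the same slope, written with their helpers as $(a,x_1,\dots,x_s)$ and $(b,y_1,\dots,y_s)$, *compatible* if they span a complete bipartite subgraph of $G$. For a fixed slope, these events are independent and have probability $q^{(s+1)^2}=\Omega(1)$. By Hall's theorem and a union bound, a perfect matching of compatible lines exists except with probability $e^{-\Omega(m)}$. So a.a.s. one exists for every slope.

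Each matched pair gives a piece with edge set
$$\{x_iy:\ y\in Y\cap N(a)\cap N(x_1)\cap\dots\cap N(x_i)\}\ \cup\ \{xy_i:\ x\in X\cap N(b)\cap N(y_1)\cap\dots\cap N(y_i)\},$$
where $1\le i\le s$. This is a chain graph. Indeed, the neighbourhoods of $x_1,\dots,x_s$ decrease and contain $\{y_1,\dots,y_s\}$, and every other $x$ sees an initial segment of $y_1,\dots,y_s$.

An edge $xy$ is covered if it satisfies condition $(*)$ of Section 3.5, with the lines as lists. The conditions coming from the different lines through $x$ or $y$ involve disjoint sets of pairs, and they do not depend on the matchings. So the expected number of edges violating $(*)$ is at most
$$m^2\prod_{i=1}^s(1-q^i)^{2r}=o(n).$$
Lemma 6(1) almost covers them. This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

Changing the edges at one vertex changes $\operatorname{ch}(G)$ by at most $1$. By Azuma's inequality, $D-\mathbb ED$ is $O(\sqrt n)$ in probability. So the estimates of Theorem 1 also hold for $\mathbb ED$.

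Outside the range of the theorem, $D$ is large. If $qn=O(1)$, then a.a.s. $\Omega(n)$ vertices of $A$ are isolated in $G$, and stars at the others give $D=\Omega(n)$.

If $q\ge1/2$, take $X\subseteq A$ of size $n/(5\log n)$ and assign the other vertices $a\in A$ evenly to the vertices $x\in X$. The chain graphs
$$\big(\{a\}\times N(a)\big)\cup\big(\{x\}\times(N(a)\cap N(x))\big)$$
cover $G$ except with probability at most $n^22^{-4\log n}=o(1)$. So $D=\Omega(n/\log n)$.

In cases (a), (b), (c) and (e), the theorem gives $D\gg(n^2\log n)^{1/3}$. In case (d), it gives
$$D^3\sim\frac{2n^2\log n}{t\gamma(t)}.$$
With $u=e^{-t}$ we have $t\gamma(t)=\log u\cdot\log(1-u)$. The derivative in $u$ is $g(u)-g(1-u)$, where $g(u)=\log(1-u)/u$ is strictly decreasing. So the unique maximum is $\log^22$, attained at $u=1/2$. There $t=\gamma(t)=\log2$, and hence $w_0=(\log2)/4$. ∎

The exact leading constant at the thresholds $q=\Theta(q_k)$, $k\ge2$, remains open.
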